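\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cK{\mathcal{K}}
\def\cN{\mathcal{N}}
\def\bx{\mathbf{x}}
\def\by{\mathbf{y}}
\def\bv{\mathbf{v}}
\def\be{\mathbf{e}}
\def\ua{\uparrow}
\def\da{\downarrow}
\def\spin{\{\uparrow,\downarrow\}}
\def\eps{\varepsilon}
\def\opsi{\overline{\psi}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
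\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Exponential Decay of Correlation Functions in the Hubbard Model on the Copper-Oxide Lattice for Interactions up to the Order of the Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Equal-time correlation functions of every order in the Hubbard model on the copper-oxide lattice are shown to have a thermodynamic limit and to cluster exponentially, provided that the on-site interactions do not exceed an absolute constant times the temperature $T$. At low temperature this replaces the condition $|U|=O(T^{17})$ of Kashima's theorem by $|U|=O(T)$, and the decay rate of order $T^2$ by one of order $T$. The result follows from a zero-free theorem that holds for every self-adjoint hopping matrix on every finite set of sites. Both the zero-free radius and the decay rate are optimal up to constant factors. The proof integrates the interaction one site at a time within a convex set of Gaussian integrals.
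\end{abstract}

\section{Introduction}
\subsection{Introductory remarks}

Emery's three-band Hubbard model \cite{E} describes the charge carriers in a $\mathrm{CuO}_2$ plane. Kashima \cite{K2} proved that its equal-time four-point functions at inverse temperature $\beta$ decay exponentially when the couplings on the copper and oxygen sites satisfy
\begin{equation}\label{eq_old}
|U_c|,|U_o|\le \frac{1}{f_1(E_{max})\max\{1,\beta^{16}\}\beta}.
\end{equation}
Here $E_{max}\ge 1$ bounds the hopping amplitude and the on-site energies, and $f_1(x)=O(x^{44})$. As $\beta\to\infty$, his decay rate is of order $\beta^{-2}$ and his prefactor is of order $\beta^{16}$.

We prove exponential decay under the condition $|U_c|,|U_o|\le c_*/\beta$, where $c_*$ is an absolute constant. The rate is of order $\beta^{-1}$, the prefactor does not depend on any parameter of the model, and all local observables are covered. The main step is a theorem on general Hubbard models, whose constants are independent of the lattice, its dimension and the hopping matrix.

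The established approach to weakly interacting Fermions without assumptions on the Fermi surface combines a tree expansion with a determinant bound \cite{PS,K1}. Bru and Pedra \cite{BP} extended the determinant bound to general one-particle Hamiltonians. Later developments include \cite{DS} and the recent work of Chen et al.\ \cite{Ch}. This approach requires $|U|\alpha$ to be small, where $\alpha$ is the space-time $L^1$-norm of the covariance. The quantity $\alpha$ depends on the hopping, and its standard general estimate in dimension $d$ is $O(\beta^{d+1})$. For the copper-oxide lattice this gives a condition $|U|=O(\beta^{-3})$. A complementary regime is that of small $\beta|t|$, with $t$ the hopping amplitude, where $U$ may be arbitrary \cite{U,BMT}. To our knowledge, a threshold of order $\beta^{-1}$ that is uniform in the hopping has not been obtained before.

Our proof does not use the $L^1$-norm of the covariance. We define a class of quadratic perturbations, each a sum of single-site terms, and consider the convex hull $\cK$ of the normalized Gaussian integrals they generate. We show that switching on the interaction at one more site does not lead out of $\cK$. The step loses nothing, so it can be repeated over the whole lattice. The quartic interaction has to be represented by perturbations that are concentrated at a few imaginary times and are not small in operator norm. We give these perturbations a sign that is compatible with reflection positivity in time. The sign restriction puts the unperturbed integral on the boundary of the class, and a Hopf-type lemma compensates for this.

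Several ideas come from earlier work. First, an operator-norm condition implies that sums of powers of principal minors have no zeros. This is a theorem of Barvinok \cite[Theorem 1.7]{B} in the tradition of Asano contractions \cite{A,R}, and it is a static analogue of our Theorem \ref{thm_general}. Asano contractions were recently used to prove a Lee--Yang theorem in an external field for a class of interacting Fermions \cite{RMZT}. Secondly, the plan of preserving a bound while one variable at a time is processed was suggested by the barrier method \cite{MSS,AO}. Thirdly, positive mixtures of complex Gaussian operators appear in \cite{CD}, and Han, Zhao and Liu \cite{HZL} proved that the Gibbs state is a mixture of Gaussian \emph{states} when $|U|\le e^{-O(\beta)}$. Our Gaussian integrals are in general not states. Finally, we use the reflection positivity of the free covariance \cite{OS}, complex gauge transformations \cite{KT}, and the Schwarz lemma as a source of clustering \cite{PL}.

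Infrared renormalization reaches far lower temperatures for particular models with particular Fermi surfaces; see, e.g., \cite{AMR,BGM,K3}. Our theorem does not contain those results. It holds for all band parameters, including those that place the flat band of the copper-oxide lattice at the Fermi level. This case is singled out as an obstacle to the infrared methods in \cite[Subsection 2.2]{K2}.

The rest of this section defines the models and states the results. Section \ref{sec_form} sets up a finite-dimensional Grassmann integral. Section \ref{sec_prel} introduces the quadratic perturbations and estimates their covariances. Section \ref{sec_int} carries out the induction over the sites and proves the theorems. Appendix \ref{app_limit} treats the thermodynamic limit and Appendix \ref{app_opt} treats optimality.

\subsection{The Hubbard model on the CuO lattice}\label{subsec_model}

Let $\Lambda$ be a finite set of sites and $\cA:=\Lambda\times\spin$. For $a\in\cA$ let $\psi_a^*,\psi_a$ be the creation and annihilation operators on the Fermionic Fock space over $\ell^2(\cA)$, and put $n_a:=\psi_a^*\psi_a$. For a matrix $h$ on $\cA$ and $U=(U_x)\in\C^\Lambda$ set
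\[
H(h,U):=\sum_{a,b\in\cA}h(a,b)\psi_a^*\psi_b+\sum_{x\in\Lambda}U_xn_{x\ua}n_{x\da}.
\]
A \emph{monomial} of degree $p+q$ is an operator $\psi^*_{a_1}\cdots\psi^*_{a_p}\psi_{b_q}\cdots\psi_{b_1}$. The monomials span all observables.

For the CuO model, $\Lambda=\{1,2,3\}\times\Gamma$ with $\Gamma:=(\Z/L\Z)^2$ and $L\ge3$. The \emph{cell} $\bx\in\Gamma$ consists of the Cu site $(1,\bx)$ and the O sites $(2,\bx)$, $(3,\bx)$. The coupling $U_x$ equals $U_c$ on the Cu sites and $U_o$ on the O sites. The quadratic part is
\begin{align*}
H_0:={}&t\sum_{\bx,\sigma}\big(\psi_{1\bx\sigma}^*(\psi_{2\bx\sigma}+\psi_{2(\bx-\be_1)\sigma}+\psi_{3\bx\sigma}+\psi_{3(\bx-\be_2)\sigma})+\text{h.c.}\big)\\
&+\sum_{\bx,\sigma}\big(\epsilon_c^\sigma n_{1\bx\sigma}+\epsilon_o^\sigma(n_{2\bx\sigma}+n_{3\bx\sigma})\big),
\end{align*}
where $\be_1,\be_2$ are the unit vectors of $\Z^2$ and $t,\epsilon_c^\sigma,\epsilon_o^\sigma\in\R$. We assume $t\ne0$, since otherwise the sites decouple. With $H$ the full Hamiltonian, write $\<O\>_L:=\Tr(e^{-\beta H}O)/\Tr e^{-\beta H}$. Points of $\Z^2$ are read modulo $L$. The \emph{support} of a monomial is the set of cells occurring in it. Distances between cells refer to the norm $|\bx|_1:=|x_1|+|x_2|$.

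\subsection{Exponential decay property of the correlation functions}

\begin{theorem}\label{thm_main}
There are an absolute constant $c_*>0$ and constants $K_m$, depending only on $m\in\N$, with the following property. Let $\beta>0$, let $t,\epsilon_c^\sigma,\epsilon_o^\sigma$ be arbitrary as above, and let $U_c,U_o\in\R$ satisfy
\begin{equation}\label{eq_new}
|U_c|,|U_o|\le c_*/\beta.
\end{equation}
Then $\<O\>_\infty:=\lim_{L\to\infty}\<O\>_L$ exists for every monomial $O$, and the following bounds hold.
\begin{enumerate}[(i)]
\item For $O=\psi^*_{\rho_1\bx_1\sigma_1}\cdots\psi^*_{\rho_p\bx_p\sigma_p}\psi_{\eta_p\by_p\sigma'_p}\cdots\psi_{\eta_1\by_1\sigma'_1}$ and any map $\hat s:\spin\to\{1,-1\}$,
\[
|\<O\>_\infty|\le K_{2p}\Big(1+\frac{1}{2\beta|t|}\Big)^{-|\bv|_1},\qquad
\bv:=\sum_{j=1}^p\big(\hat s(\sigma_j)\bx_j-\hat s(\sigma_j')\by_j\big).
\]
\item For monomials $O,O'$ of degrees $m,m'$ whose supports are at distance $D\ge1$,
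\[
|\<OO'\>_\infty-\<O\>_\infty\<O'\>_\infty|\le 2(K_{m+m'}+K_mK_{m'})\exp\Big(-\frac{D}{30(1+\beta|t|)}\Big).
\]
\end{enumerate}
\end{theorem}

We deduce this from the next theorem, which has the same constants. It assumes neither translation invariance nor any bound on the range or the size of $h$. We write $\|\cdot\|$ for the $\ell^2$-norm and the associated operator norm.

\begin{theorem}\label{thm_general}
Let $\Lambda$ be any finite set, $h$ any self-adjoint matrix on $\cA$, $\kappa$ any matrix on $\cA$ with $\|\kappa\|\le1/\beta$, and $U\in\C^\Lambda$ with $\max_x|U_x|\le 2c_*/\beta$. Then $H=H(h+\kappa,U)$ satisfies
\begin{equation}\label{eq_zero_free}
2^{-|\Lambda|}\le\left|\frac{\Tr e^{-\beta H}}{\Tr e^{-\beta H(h+\kappa,0)}}\right|\le\Big(\frac32\Big)^{|\Lambda|}.
\end{equation}
In particular $\Tr e^{-\beta H}\ne0$. Moreover, for every monomial $O$ of degree $m$,
\begin{equation}\label{eq_obs}
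\left|\frac{\Tr(e^{-\beta H}O)}{\Tr e^{-\beta H}}\right|\le K_m.
\end{equation}
\end{theorem}

\begin{remark}
Put $y:=1/(\max\{1,t^2\}\max\{\beta,\beta^2\})$. The decay factor in \cite[Theorem 1.1]{K2} is $(1+y)^{-\|\bv\|/(8e)}$, and $1+1/(2\beta|t|)\ge(1+y)^{1/2}$. Hence the case $p=2$ of Theorem \ref{thm_main} (i) implies that theorem with constant functions $f_1,f_2$ and with both factors $\max\{1,\beta^{16}\}$ removed. It covers the pairing and transverse spin correlations discussed there. Part (ii) also covers correlations for which $\bv=0$, such as those of the density.
\end{remark}

\begin{remark}
By Theorem \ref{thm_general}, the perturbation series of the free energy and of the correlation functions of any Hubbard model converge for $|U|<2c_*/\beta$, in every finite volume. We have not tried to compute $c_*$.
\end{remark}

\begin{remark}
Proposition \ref{prop_opt} shows that, already for the CuO model at a fixed $t$, neither the zero-free radius nor the decay rate can be improved by more than a constant factor as $\beta\to\infty$. We do not prove that exponential decay fails for real couplings beyond \eqref{eq_new}. For attractive couplings and a partly filled flat band, a superconducting transition is expected at a temperature proportional to $|U|$; see \cite{TCSKP}.
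\end{remark}

\section{Formulation}\label{sec_form}

From here to the end of Subsection \ref{subsec_ind} we work in the setting of Theorem \ref{thm_general}. By rescaling we take $\beta=1$. Let $N$ be an even integer so large that $\delta:=1/N$ satisfies $\delta(\|h\|+1)\le1/3$. Define
\[
\T:=\{\pm\tfrac12\delta,\pm\tfrac32\delta,\dots,\pm\tfrac12(1-\delta)\},\qquad I:=\cA\times\T .
\]
The space $\ell^2(I)$ carries the counting measure and has the standard basis $(e_X)_{X\in I}$. We regard its elements as functions $u:\T\to\ell^2(\cA)$. The Matsubara frequencies are $\omega\in\{\pm\pi,\pm3\pi,\dots,\pm(N-1)\pi\}$, and
\[
\hat u(\omega):=\delta\sum_{\tau\in\T}e^{-i\omega\tau}u(\tau),\quad
u(\tau)=\sum_\omega e^{i\omega\tau}\hat u(\omega),\quad
\sum_\omega\|\hat u(\omega)\|^2=\delta\|u\|^2 .
\]

\subsection{The Grassmann Gaussian integral}

Consider the Grassmann algebra with generators $\opsi_X,\psi_X$ $(X\in I)$. For a matrix $G$ on $I$, the linear functional $\int\cdot\,d\mu_G$ takes the value $1$ on $1$, vanishes on monomials with unequal numbers of $\opsi$ and $\psi$, and satisfies
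\[
\int\opsi_{X_1}\psi_{X_1'}\cdots\opsi_{X_n}\psi_{X_n'}\,d\mu_G=\det\big(G(X_i',X_j)\big)_{1\le i,j\le n}.
\]
Write $\opsi A\psi:=\sum_{X,X'}A(X,X')\opsi_X\psi_{X'}$. We use the standard identities
\begin{equation}\label{eq_gauss}
\begin{split}
\int e^{\opsi A\psi}d\mu_G&=\det(1+AG),\\
\int Fe^{\opsi A\psi}d\mu_G&=\det(1+AG)\int F\,d\mu_{(G^{-1}+A)^{-1}},
\end{split}
\end{equation}
the second one for invertible $G$ and $G^{-1}+A$.

\subsection{The covariance}

The eigenvalues of $h+\kappa$ have imaginary parts in $[-1,1]$, so $1+e^{h+\kappa}$ is invertible. Set
\[
c_\kappa(s):=e^{s(h+\kappa)}(1+e^{h+\kappa})^{-1}\quad(0\le s<1),\qquad c_\kappa(s):=-c_\kappa(s+1)\quad(-1<s<0).
\]
The covariance $C_\kappa$ is the operator on $\ell^2(I)$ with blocks $C_\kappa(\tau,\tau'):=c_\kappa(\tau'-\tau)$. We abbreviate $c:=c_0$ and $C:=C_0$. Define the shift $\mathsf S$ and the signed reflection $J$ by
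\[
(\mathsf Su)(\tau):=u(\tau+\delta),\qquad (Ju)(\tau):=\sgn(\tau)u(-\tau),
\]
where $u$ is extended by $u(\tau+1)=-u(\tau)$. Both are unitary, and $J^2=-1$.

\begin{lemma}\label{lem_cov}
\begin{enumerate}[(i)]
\item The entries of $C$ have modulus at most $1$. The operator $C$ acts on $\hat u(\omega)$ as a matrix of norm at most $\pi/(\delta|\omega|)$.
\item $C_\kappa$ is invertible. The operator $B_\kappa:=C_\kappa^{-1}-C^{-1}$ commutes with $\mathsf S$ and satisfies $\|B_\kappa\|\le1.4\,\delta$ and $\|B_\kappa C\|\le0.7$.
\item $\re\<u,JCu\>\ge0$ for all $u\in\ell^2(I)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The bound on the entries follows from $\|c(s)\|\le1$. The difference $c_\kappa(s)-e^{\delta(h+\kappa)}c_\kappa(s-\delta)$ equals $1$ at $s=0$ and vanishes at the other points of $\delta\Z\cap(-1,1)$, with $c_\kappa$ extended antiperiodically. Therefore $C_\kappa^{-1}=1-e^{\delta(h+\kappa)}\mathsf S$, and $C$ acts on $\hat u(\omega)$ as $(1-e^{\delta h}e^{i\delta\omega})^{-1}$. The distance from $1$ to the ray $e^{i\delta\omega}\R_{>0}$ is at least $\min\{1,2\delta|\omega|/\pi\}$. This number is at least $\delta|\omega|/\pi$, and also at least $2\delta$. We obtain (i) and $\|C\|\le1/(2\delta)$. Claim (ii) follows because
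\[
\|e^{\delta(h+\kappa)}-e^{\delta h}\|\le\delta e^{\delta(\|h\|+1)}\le1.4\,\delta .
\]

The blocks of $JC+(JC)^*$ are $(\sgn\tau+\sgn\tau')\,c(\tau+\tau')$. They vanish if $\tau$ and $\tau'$ have opposite signs. If both have the sign $\pm$, they equal $2e^{\tau h}(1+e^{\pm h})^{-1}e^{\tau'h}$, which is a non-negative kernel. This proves (iii).
\end{proof}

\subsection{The Grassmann integral formulation}

For $x\in\Lambda$, $\Theta\subset\T$ and $S\subset\Lambda$ put
\[
\Pi_{x,\Theta}:=\prod_{\tau\in\Theta}\prod_{\sigma\in\spin}\opsi_{x\sigma\tau}\psi_{x\sigma\tau},\quad
w_x:=\sum_{\Theta\subset\T}(-\delta U_x)^{|\Theta|}\Pi_{x,\Theta},\quad
w_S:=\prod_{x\in S}w_x .
\]
For a monomial $O$, let $O_\tau$ be the Grassmann monomial obtained by replacing $\psi_a^*,\psi_a$ with $\opsi_{a\tau},\psi_{a\tau}$.

\begin{lemma}\label{lem_form}
For every monomial $O$, including $O=1$, the integral $\int O_\tau w_\Lambda\,d\mu_{C_\kappa}$ is independent of $\tau$, and
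\[
\lim_{N\to\infty}\int O_\tau w_\Lambda\,d\mu_{C_\kappa}=\frac{\Tr(e^{-H(h+\kappa,U)}O)}{\Tr e^{-H(h+\kappa,0)}} .
\]
\end{lemma}
\begin{proof}
Let $H':=H(h+\kappa,0)$, so that $\Tr e^{-H'}=\det(1+e^{-h-\kappa})\ne0$. The matrix $C_\kappa$ is the time-ordered two-point function of $H'$, with normal ordering at equal times. Let $P:=\prod_x(1-\delta U_xn_{x\ua}n_{x\da})$, and let $P_O$ be the normal-ordered product of $O$ and $P$. Wick's theorem extends to non-self-adjoint $\kappa$ by analyticity. Together with the cyclicity of the trace, it shows that the integral equals
\[
\Tr\big((e^{-\delta H'}P)^{N-1}e^{-\delta H'}P_O\big)\big/\Tr e^{-H'} .
\]
As $\delta\to0$, $P_O$ tends to $O$ and $P=1-\delta\sum_xU_xn_{x\ua}n_{x\da}+O(\delta^2)$. The Lie product formula gives the limit.
\end{proof}

\section{Preliminaries}\label{sec_prel}

Let $\eps\in(0,1]$ be a parameter. It will be required to lie below finitely many absolute constants, and is then fixed. The letter $K$ denotes absolute constants whose value may change from line to line. They do not depend on $\eps$, $N$, $\Lambda$, $h$, $\kappa$ or $U$.

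\subsection{The single-site perturbations}

Let $W$ be the operator that multiplies $\hat u(\omega)$ by $\delta^{1/2}|\omega|^{1/4}$. It is positive and invertible, and
\[
\|Wu\|^2=\sum_\omega|\omega|^{1/2}\|\hat u(\omega)\|^2 .
\]
Both $W$ and $J$ act on the time variable only. They therefore also act on the single-site space of functions $u:\T\to\C^2$, for which we set $\|u\|_{L^3}^3:=\delta\sum_\tau\|u(\tau)\|^3$.

For a non-empty set $\Theta=\{\theta_1<\dots<\theta_k\}\subset\T$ and $u:\T\to\C^2$, define
\begin{align*}
\Delta_\Theta u&:=\big(u(\theta_1),\,u(\theta_2)-u(\theta_1),\dots,u(\theta_k)-u(\theta_{k-1})\big)\in\C^{2k},\\
\Phi_\Theta u&:=\eps^{1/2}k^{-1/4}(\Delta_\Theta u,\Delta_\Theta Ju)\in\C^{4k}.
\end{align*}

\begin{definition}\label{def_D}
For $x\in\Lambda$ let $\cD_x$ be the set of operators on $\ell^2(\{x\}\times\spin\times\T)$ of the form
\[
\Phi_\Theta^*Y\Phi_\Theta J+\eps WQW,\qquad \emptyset\ne\Theta\subset\T,\quad\|Y-1\|\le1,\quad\|Q\|\le1,
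\]
where $Y$ is a complex matrix of size $4|\Theta|$. We extend these operators by zero to $\ell^2(I)$. Let $\cD$ be the set of sums $\sum_xA_x$ with $A_x\in\cD_x$.
\end{definition}

The value $Y=0$ is allowed, so $0\in\cD_x$. It lies on the boundary of the ball $\|Y-1\|\le1$.

\begin{lemma}\label{lem_phi}
Let $|\Theta|=k\ge1$ and $u:\T\to\C^2$. Then $\|\Phi_\Theta Ju\|=\|\Phi_\Theta u\|$, and
\begin{align}
\|\Phi_\Theta u\|^2&\le4\eps k^{-1/2}\sum_{\theta\in\Theta}\big(\|u(\theta)\|^2+\|u(-\theta)\|^2\big),\label{eq_phi_point}\\
\|\Phi_\Theta u\|^2&\le K\eps\sum_\omega|\omega|^{3/2}\|\hat u(\omega)\|^2,\label{eq_phi_sob}\\
\|u\|_{L^3}&\le K\|Wu\|.\label{eq_sob}
\end{align}
\end{lemma}
\begin{proof}
The equality follows from $J^2=-1$, and \eqref{eq_phi_point} follows from the definition.

Let $u(\tau)=e^{i\omega\tau}\xi$ with $\|\xi\|=1$. Each of the $k$ components of $\Delta_\Theta u$ has norm at most $2$, and the sum of their norms is at most $3+|\omega|\le2|\omega|$. The same is true of $\Delta_\Theta Ju$. Hence $\|\Phi_\Theta u\|^2\le8\eps k^{-1/2}\min\{k,|\omega|\}$. Since
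\[
\sum_\omega|\omega|^{-3/2}\min\{k,|\omega|\}\le Kk^{1/2},
\]
the Fourier expansion and the Cauchy--Schwarz inequality give \eqref{eq_phi_sob}.

By the Hausdorff--Young and H\"older inequalities,
\[
\|u\|_{L^3}\le K\Big(\sum_\omega\|\hat u(\omega)\|^{3/2}\Big)^{2/3}\le K\|Wu\|\Big(\sum_\omega|\omega|^{-3/2}\Big)^{1/6},
\]
which is \eqref{eq_sob}.
\end{proof}

\subsection{Properties of the perturbed covariances}

Every $A\in\cD$ can be written as
\begin{equation}\label{eq_A}
A=\Phi^*Y\Phi J+\eps WQW,\qquad\Phi=\bigoplus_{x\in\Lambda}\Phi_{\Theta_x},\quad\|Y-1\|\le1,\quad\|Q\|\le1 .
\end{equation}
Given such a representation, define
\[
g(X):=1+\|\Phi Ce_X\|^2+\|\Phi C^*e_X\|^2\qquad(X\in I).
\]
We do not have a pointwise bound on $g$ that is uniform in $h$. The following bound on its time average will suffice.

\begin{lemma}\label{lem_g}
For all $X\in I$,
\begin{equation}\label{eq_cross}
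\|\Phi CW\|+\|WC\Phi^*\|\le K\eps^{1/2},\qquad\|WCe_X\|+\|WC^*e_X\|\le K .
\end{equation}
If $\eps$ is small enough, then for all $a\in\cA$,
\begin{equation}\label{eq_exp}
\delta\sum_{\tau\in\T}e^{g(a,\tau)}\le K .
\end{equation}
\end{lemma}
\begin{proof}
Sum \eqref{eq_phi_sob} over the sites and use Lemma \ref{lem_cov} (i). This gives
\[
\|\Phi CWf\|^2\le K\eps\sum_\omega|\omega|^{3/2}\frac{\pi^2}{\delta^2\omega^2}\,\delta|\omega|^{1/2}\|\hat f(\omega)\|^2=K\pi^2\eps\|f\|^2 .
\]
Since $\|\widehat{e_X}(\omega)\|=\delta$, we also have $\|WCe_X\|^2\le\pi^2\sum_\omega|\omega|^{-3/2}$. Both estimates hold with $C^*$ in place of $C$. This proves \eqref{eq_cross}.

Fix $a\in\cA$. For $b\in\cA$ and $s\in[0,1]$ put
\begin{align*}
\phi_b(s)&:=\big(e^{sh}(1+e^h)^{-1}\big)(b,a),\\
v_b&:=|\phi_b(1/2)|^2+\int_0^1\big(\delta+\min\{s,1-s\}\big)|\phi_b'(s)|^2ds .
\end{align*}
For each eigenvalue $E$ of $h$ we have
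\[
\int_0^1\big(\delta+\min\{s,1-s\}\big)\frac{E^2e^{2sE}}{(1+e^E)^2}ds\le\int_0^\infty(\delta+s)E^2e^{-2s|E|}ds\le\frac{\delta|E|}2+\frac14\le1 .
\]
The spectral theorem thus gives
\begin{equation}\label{eq_v}
\sum_{b\in\cA}v_b\le2 .
\end{equation}

Let $x$ be the site of $b$ and $k_b:=|\Theta_x|$. Let $d=d_b(\tau)$ be the distance in $\R/\Z$ from $\tau$ to $\Theta_x\cup(-\Theta_x)$, and set
\[
\lambda_b(\tau):=\log\frac{e}{d_b(\tau)+\delta}\ge1 .
\]
Since $\int_d^{1-d}(\delta+\min\{s,1-s\})^{-1}ds\le2\lambda_b(\tau)$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq_var}
\max_{[d,1-d]}|\phi_b|+\int_d^{1-d}|\phi_b'(s)|ds\le K\big(v_b\lambda_b(\tau)\big)^{1/2}.
\end{equation}

Let $u$ be $Ce_{(a,\tau)}$ or $C^*e_{(a,\tau)}$. Then $u(b,\theta)=c(\tau-\theta)(b,a)$ or $c(\theta-\tau)(b,a)$, respectively. As $\theta$ increases through $\Theta_x$, each of the sequences $u(b,\theta)$ and $(Ju)(b,\theta)$ splits into at most three consecutive blocks. On each block it equals $\pm\phi_b$ evaluated along a monotone sequence in $[d,1-d]$. By \eqref{eq_var}, the $b$-components of $\Delta_{\Theta_x}u$ and $\Delta_{\Theta_x}Ju$ have $\ell^1$-norm, and hence $\ell^2$-norm, at most $K(v_b\lambda_b(\tau))^{1/2}$. Therefore
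\begin{equation}\label{eq_g_log}
g(a,\tau)\le1+K\eps\sum_bv_b\,Z_b(\tau),\qquad Z_b(\tau):=\frac{\lambda_b(\tau)}{2\sqrt{k_b}} .
\end{equation}

The set $\Theta_x\cup(-\Theta_x)$ has at most $2k_b$ points, so
\[
\delta\sum_\tau e^{\lambda_b(\tau)/2}=e^{1/2}\delta\sum_\tau(d_b(\tau)+\delta)^{-1/2}\le Kk_b .
\]
By Jensen's inequality, $\delta\sum_\tau e^{Z_b(\tau)}\le(Kk_b)^{1/\sqrt{k_b}}$, which is bounded by an absolute constant. For small $\eps$, \eqref{eq_v} shows that the weights $K\eps v_b$ in \eqref{eq_g_log} have sum at most $1$. Now \eqref{eq_exp} follows from the convexity of the exponential function.
\end{proof}

\begin{proposition}\label{prop_G}
If $\eps$ is small enough, then $C_\kappa^{-1}+A$ is invertible for every $A\in\cD$, and its inverse $G_A$ satisfies
\[
|G_A(X',X)|\le K\,g(X')^{1/2}g(X)^{1/2}\qquad(X,X'\in I).
\]
\end{proposition}
\begin{proof}
The operator $W$ commutes with $B_\kappa$ and $C$. Put $Q_0:=W^{-2}B_\kappa$. By Lemma \ref{lem_cov},
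\[
B_\kappa=WQ_0W,\quad\|Q_0\|\le1,\quad\|Q_0WCW\|=\|B_\kappa C\|\le0.7,\quad\|WCW\|\le2 .
\]
Suppose that $(C_\kappa^{-1}+A)u=f$, with $A$ as in \eqref{eq_A}. Set
\[
\zeta:=\Phi Ju,\qquad\xi:=Y\zeta,\qquad\eta:=(Q_0+\eps Q)Wu .
\]
Then
\begin{equation}\label{eq_u}
u=Cf-C\Phi^*\xi-CW\eta .
\end{equation}
From $\|Y-1\|\le1$ we get $\|\xi-\zeta\|\le\|\zeta\|$, that is, $\|\xi\|^2\le2\re\<\xi,\zeta\>$. Insert \eqref{eq_u} into $\zeta$. By Lemma \ref{lem_cov} (iii), the term $-\re\<\Phi^*\xi,JC\Phi^*\xi\>$ is non-positive and may be dropped. Using $\|\Phi J\,\cdot\|=\|\Phi\,\cdot\|$ and \eqref{eq_cross}, we find
\[
\|\xi\|\le2\|\Phi Cf\|+K\eps^{1/2}\|\eta\| .
\]
Inserting \eqref{eq_u} into the definition of $\eta$ gives
\[
\|\eta\|\le2\|WCf\|+K\eps^{1/2}\|\xi\|+(0.7+2\eps)\|\eta\| .
\]
For small $\eps$ these two inequalities imply
\[
\|\xi\|+\|\eta\|\le K(\|\Phi Cf\|+\|WCf\|).
\]
If $f=0$, then $\xi=\eta=0$ and so $u=0$. This proves invertibility. If $f=e_X$, then $\|\xi\|+\|\eta\|\le Kg(X)^{1/2}$ by \eqref{eq_cross}. By \eqref{eq_u},
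\[
|u(X')|\le1+\|\Phi C^*e_{X'}\|\|\xi\|+\|WC^*e_{X'}\|\|\eta\|\le Kg(X')^{1/2}g(X)^{1/2}.\qedhere
\]
\end{proof}

\begin{definition}\label{def_K}
For $A\in\cD$ let $\E_A(F):=\int F\,d\mu_{G_A}$. Let $\cK$ be the convex hull of $\{\E_A:A\in\cD\}$ in the dual space of the Grassmann algebra.
\end{definition}

This dual space is finite-dimensional and $\cD$ is compact, so $\cK$ is compact. Every $\E\in\cK$ satisfies $\E(1)=1$. Given $\E\in\cK$ and a site $x$, we let $\Phi_\Theta$ act at $x$ and define
\begin{equation}\label{eq_m}
M(\Theta):=\max_{\|Y\|\le2}\big|\E\big(e^{\opsi\Phi_\Theta^*Y\Phi_\Theta J\psi}\big)\big|\ge1 .
\end{equation}

\begin{corollary}\label{cor_K}
If $\eps$ is small enough, every $\E\in\cK$ has the following properties.
\begin{enumerate}[(i)]
\item $\displaystyle\sum_{|\Theta|=k}\delta^kM(\Theta)^6\le K^k/k!$ for every site $x$ and every $k\ge1$.
\item $\displaystyle\delta\sum_{\tau\in\T}|\E(O_\tau)|\le K_m$ for every monomial $O$ of degree $m$, where $K_m$ depends only on $m$.
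\end{enumerate}
\end{corollary}
\begin{proof}
Both left-hand sides are convex in $\E$, so we may assume $\E=\E_A$. Let $g$ be the function associated with $A$.

(i) Let $P$ be the coordinate projection onto the points $(x,\sigma,\pm\theta)$ with $\sigma\in\spin$ and $\theta\in\Theta$. Its rank is at most $4k$, it commutes with $J$, and $\Phi_\Theta=\Phi_\Theta P$. By \eqref{eq_phi_point}, $\|\Phi_\Theta\|^2\le8\eps k^{-1/2}$. Comparing the trace norm with the Hilbert--Schmidt norm and using Proposition \ref{prop_G}, we obtain
\[
\|\Phi_\Theta JG_A\Phi_\Theta^*\|_{\rm tr}\le8\eps k^{-1/2}(4k)^{1/2}\|PG_AP\|_{\rm HS}\le K\eps\sum_{\theta\in\Theta}\sum_{\sigma,\pm}g(x,\sigma,\pm\theta).
\]
By \eqref{eq_gauss}, the expectation in \eqref{eq_m} equals $\det(1+Y\Phi_\Theta JG_A\Phi_\Theta^*)$. Since $|\det(1+T)|\le e^{\|T\|_{\rm tr}}$, we get for small $\eps$
\[
M(\Theta)^6\le\prod_{\theta\in\Theta}f(\theta),\qquad f(\theta):=\exp\Big(\frac14\sum_{\sigma,\pm}g(x,\sigma,\pm\theta)\Big).
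\]
H\"older's inequality and \eqref{eq_exp} give $\delta\sum_\theta f(\theta)\le K$. The sum in (i) is at most $(\delta\sum_\theta f(\theta))^k/k!$.

(ii) The expectation vanishes unless $O$ consists of $p$ creation and $p$ annihilation operators. In that case let $a_1,\dots,a_{2p}$ be their indices. Expanding the determinant gives
\[
|\E_A(O_\tau)|\le p!K^p\prod_{j=1}^{2p}g(a_j,\tau)^{1/2}\le(p!)^2K^p\frac1{2p}\sum_{j=1}^{2p}e^{g(a_j,\tau)} .
\]
The claim follows from \eqref{eq_exp}.
\end{proof}

From now on $\eps$ is a fixed absolute constant for which all the statements above hold.

\subsection{An estimate at a boundary point}

We recall Carath\'eodory's inequality. If $f(z)=\sum_jf_jz^j$ is analytic and $\re f\le s$ in $|z|<1$, then $|f_j|\le2(s-\re f_0)$ for all $j\ge1$. The next lemma is a substitute for it when the base point lies on the boundary. The price is one first derivative.

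\begin{lemma}\label{lem_hopf}
Let $p$ and $q$ be polynomials of degree at most $n$, $n\ge1$, in the entries of a square matrix $Y$, with $p(0)=0$ and $q(0)=1$. Let $s\ge0$ and $M\ge1$. Assume that
\[
|q|\le M\ \text{ on }\ \|Y\|\le2,\qquad q\ne0\ \text{ and }\ \re(p/q)\le s\ \text{ on }\ \|Y-1\|\le1 .
\]
Put $p':=\frac{d}{dz}p(z1)|_{z=0}$, where $1$ is the identity matrix. Then
\[
\max_{\|Y\|\le1}|p(Y)|\le K^n\big(M^4s+M^2|p'|\big).
\]
\end{lemma}
\begin{proof}
Let $f:=p/q$ and $\nu:=s-\re f(1)\ge0$. Carath\'eodory's inequality on complex lines through $1$ gives $|f(Y)-f(1)|\le2\nu$ for $\|Y-1\|\le1/2$. On that ball the polynomial $r:=p-f(1)q$ is therefore bounded by $2M\nu$. Since its degree is at most $n$,
\[
|r(Y)|\le2\cdot4^nM\nu\qquad(\|Y-1\|\le2).
\]
At $Y=0$ this reads $|f(1)|\le2\cdot4^nM\nu$. Hence
\begin{equation}\label{eq_p}
\max_{\|Y\|\le1}|p(Y)|\le R\nu,\qquad R:=4^{n+1}M^2 .
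\end{equation}

It remains to bound $\nu$. Take $z:=1/(16R)$. Cauchy's estimates and \eqref{eq_p} give
\[
|p(z1)-zp'|\le2z^2R\nu,\qquad|q(z1)-1|\le2zM\le1/2 .
\]
Thus $|f(z1)|\le2z|p'|+z\nu/4$. The function $z'\mapsto s-\re f(z'1)$ is harmonic and non-negative in $|z'-1|\le1$, with value $\nu$ at the centre. Harnack's inequality yields
\[
\frac z2\,\nu\le s-\re f(z1)\le s+2z|p'|+\frac z4\,\nu .
\]
So $\nu\le64Rs+8|p'|$. Substituting this into \eqref{eq_p} proves the lemma.
\end{proof}

\section{Site-by-site integration}\label{sec_int}

For a linear functional $\E$ and an even element $w$ of the Grassmann algebra with $\E(w)\ne0$, let $\E[w]$ denote the normalized functional $F\mapsto\E(Fw)/\E(w)$.

\subsection{Integration at one site}

\begin{proposition}\label{prop_step}
There is an absolute constant $c_*>0$ with the following property. Let $\E\in\cK$ and $x\in\Lambda$. Assume that
\begin{equation}\label{eq_hyp}
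\E(e^{\opsi B\psi})\ne0\quad\text{and}\quad\E[e^{\opsi B\psi}]\in\cK\qquad\text{for all }B\in\cD_x .
\end{equation}
If $|U_x|\le2c_*$, then $|\E(w_x)-1|\le1/2$ and $\E[w_x]\in\cK$.
\end{proposition}
\begin{proof}
All operators in this proof act at the site $x$. Fix an element $F$ of the Grassmann algebra with $\E(F)=0$, and set
\[
s:=\max_{\E'\in\cK}\re\E'(F)\ge0,\qquad b(\Theta):=\E\big(F\,\opsi\Phi_\Theta^*\Phi_\Theta J\psi\big).
\]

\emph{Step 1: the quadratic terms.} Let $\|Q\|\le1$ and $B=\eps WQW$. For $|z|\le1$ we have $zB\in\cD_x$. By \eqref{eq_hyp}, the function $z\mapsto\E[e^{z\opsi B\psi}](F)$ is analytic in the unit disc and has real part at most $s$. It vanishes at $0$. Carath\'eodory's inequality gives
\begin{equation}\label{eq_drift}
|\E(F\,\opsi\,\eps WQW\psi)|\le2s\qquad(\|Q\|\le1).
\end{equation}

Fix $k\ge1$. Choose numbers $z_\Theta$ of modulus one with $z_\Theta b(\Theta)=|b(\Theta)|$, and put
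\[
B_k:=\sum_{|\Theta|=k}\delta^kM(\Theta)^2z_\Theta\,\Phi_\Theta^*\Phi_\Theta J .
\]
By \eqref{eq_phi_point}, $\|\Phi_\Theta u\|\le2\eps^{1/2}\sum_{\theta\in\Theta}(\|u(\theta)\|+\|u(-\theta)\|)$. Minkowski's inequality for the uniform probability measure on $\T^k$ then gives
\[
\sum_{|\Theta|=k}\delta^k\|\Phi_\Theta u\|^3\le\frac1{k!}\big(4k\eps^{1/2}\|u\|_{L^3}\big)^3 .
\]
Combine this with H\"older's inequality with exponents $(3,3,3)$, Corollary \ref{cor_K} (i) and \eqref{eq_sob}. For all $u$ and $v$,
\[
|\<u,B_kv\>|\le\sum_{|\Theta|=k}\delta^kM(\Theta)^2\|\Phi_\Theta u\|\|\Phi_\Theta v\|\le\frac{K^k}{k!}\,\eps\|Wu\|\|Wv\| .
\]
This means that $B_k=(K^k/k!)\,\eps WQW$ for some $Q$ with $\|Q\|\le1$. By \eqref{eq_drift},
\begin{equation}\label{eq_b}
\sum_{|\Theta|=k}\delta^kM(\Theta)^2|b(\Theta)|=\E(F\,\opsi B_k\psi)\le\frac{K^k}{k!}\,s .
\end{equation}

\emph{Step 2: the terms of higher degree.} Fix $\Theta$ with $|\Theta|=k$, and let
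\[
p(Y):=\E\big(Fe^{\opsi\Phi_\Theta^*Y\Phi_\Theta J\psi}\big),\qquad q(Y):=\E\big(e^{\opsi\Phi_\Theta^*Y\Phi_\Theta J\psi}\big).
\]
The exponent contains only $4k$ linear forms in $\opsi$, so $p$ and $q$ are polynomials of degree at most $4k$. By \eqref{eq_hyp} and \eqref{eq_m}, they satisfy the assumptions of Lemma \ref{lem_hopf} with $M=M(\Theta)$ and $p'=b(\Theta)$.

Define the matrix $Y_0$ on $\C^{2k}\oplus\C^{2k}$ by $Y_0(\xi_1,\xi_2):=(-\xi_2,0)$. It has norm $1$, and $J^2=-1$ implies
\[
\Phi_\Theta^*Y_0\Phi_\Theta J=\eps k^{-1/2}\Delta_\Theta^*\Delta_\Theta .
\]
As a map from the values on $\Theta$ to $\C^{2k}$, $\Delta_\Theta$ is triangular with unit diagonal. Hence
\[
\frac1{(2k)!}\big(\opsi\Delta_\Theta^*\Delta_\Theta\psi\big)^{2k}=\Pi_{x,\Theta}.
\]
The coefficients of $z^{2k}$ in $p(zY_0)$ and $q(zY_0)$ are thus $\eps^{2k}k^{-k}\E(F\Pi_{x,\Theta})$ and $\eps^{2k}k^{-k}\E(\Pi_{x,\Theta})$. Cauchy's estimate and Lemma \ref{lem_hopf} give
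\begin{align*}
|\E(F\Pi_{x,\Theta})|&\le\eps^{-2k}k^kK^k\big(M(\Theta)^4s+M(\Theta)^2|b(\Theta)|\big),\\
|\E(\Pi_{x,\Theta})|&\le\eps^{-2k}k^kM(\Theta).
\end{align*}

\emph{Step 3: summation.} Multiply these bounds by $(\delta|U_x|)^k$ and sum over $\Theta\ne\emptyset$. We use Corollary \ref{cor_K} (i), \eqref{eq_b} and $k^k\le e^kk!$. With one absolute constant $K'$,
\[
|\E(w_x)-1|\le\sum_{k\ge1}(K'\eps^{-2}|U_x|)^k,\qquad|\E(Fw_x)|\le s\sum_{k\ge1}(K'\eps^{-2}|U_x|)^k .
\]
Set $c_*:=\eps^2/(6K')$. For $|U_x|\le2c_*$ the series is at most $1/2$. Therefore $|\E(w_x)-1|\le1/2$ and
\[
\re\E[w_x](F)\le s=\max_{\E'\in\cK}\re\E'(F).
\]
All functionals involved take the value $1$ on $1$. The last inequality is hence unchanged when a constant is added to $F$, and so it holds for every $F$. Each real-linear form on the dual of the Grassmann algebra is $\E'\mapsto\re\E'(F)$ for some $F$. Since $\cK$ is compact and convex, the separation theorem gives $\E[w_x]\in\cK$.
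\end{proof}

\subsection{Estimation by induction}\label{subsec_ind}

For $S\subset\Lambda$, let $\cD^S$ be the set of $A=\sum_xA_x\in\cD$ with $A_x=0$ for all $x\in S$. For $A\in\cD^S$ put
\[
Z_S(A):=\int w_Se^{\opsi A\psi}d\mu_{C_\kappa}.
\]

\begin{proposition}\label{prop_ind}
Assume $\max_x|U_x|\le2c_*$. For every $S\subset\Lambda$ and $A\in\cD^S$, we have $Z_S(A)\ne0$, and the functional
\[
\E_{S,A}(F):=\frac1{Z_S(A)}\int Fw_Se^{\opsi A\psi}d\mu_{C_\kappa}
\]
belongs to $\cK$. Moreover, $2^{-|S|}\le|Z_S(0)|\le(3/2)^{|S|}$.
\end{proposition}
\begin{proof}
For $S=\emptyset$, Proposition \ref{prop_G} and \eqref{eq_gauss} give $Z_\emptyset(A)=\det(1+AC_\kappa)\ne0$ and $\E_{\emptyset,A}=\E_A$. Also $Z_\emptyset(0)=1$.

Suppose that the claims hold for $S$. Take $x\notin S$ and $A\in\cD^{S\cup\{x\}}$, and let $\E:=\E_{S,A}\in\cK$. If $B\in\cD_x$, then $A+B\in\cD^S$. By the induction hypothesis,
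\[
\E(e^{\opsi B\psi})=\frac{Z_S(A+B)}{Z_S(A)}\ne0,\qquad\E[e^{\opsi B\psi}]=\E_{S,A+B}\in\cK .
\]
So Proposition \ref{prop_step} applies. It gives
\[
\Big|\frac{Z_{S\cup\{x\}}(A)}{Z_S(A)}-1\Big|\le\frac12,\qquad\E_{S\cup\{x\},A}=\E[w_x]\in\cK .
\]
These imply the claims for $S\cup\{x\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_general}]
Apply Proposition \ref{prop_ind} with $S=\Lambda$ and $A=0$. By Lemma \ref{lem_form}, the bounds on $Z_\Lambda(0)$ become \eqref{eq_zero_free} as $N\to\infty$. By the same lemma, $\E_{\Lambda,0}(O_\tau)$ is independent of $\tau$. Corollary \ref{cor_K} (ii) therefore bounds its modulus by $K_m$. Letting $N\to\infty$ gives \eqref{eq_obs}.
\end{proof}

\subsection{Upper bounds on the correlation functions}

We return to the CuO model with general $\beta$, and assume \eqref{eq_new}. Its hopping matrix $h$ conserves spin and connects only equal or adjacent cells. Writing $\bx_a$ for the cell of $a\in\cA$, we have
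\begin{equation}\label{eq_row}
\sum_{b:\ \bx_b\ne\bx_a}|h(a,b)|\le2|t|\qquad(a\in\cA).
\end{equation}
Let $O$ be a monomial of degree $m$, and let $r(\bx)$ be the graph distance in $\Gamma$ from $\bx$ to its support. For $D\in\N$, let $\<\cdot\>_{L,D}$ be the thermal state of the model whose couplings are set to zero on the cells with $r\ge D$. Put
\[
\gamma(D):=2\exp\Big(-\frac D{30(1+\beta|t|)}\Big).
\]

\begin{lemma}\label{lem_cut}
If $O'$ is a monomial of degree $m'$ supported in $\{r\ge D\}$, then
\begin{equation}\label{eq_cluster}
|\<OO'\>_L-\<O\>_L\<O'\>_L|\le(K_{m+m'}+K_mK_{m'})\gamma(D).
\end{equation}
Moreover,
\begin{equation}\label{eq_local}
|\<O\>_L-\<O\>_{L,D}|\le2K_m\gamma(D).
\end{equation}
\end{lemma}
\begin{proof}
Let $\ell:=5+\lceil19\beta|t|\rceil$ and $n:=\lfloor D/\ell\rfloor$. Since $\ell\le19(1+\beta|t|)$, we have $2^{-n}\le\gamma(D)$. If $n=0$, the claims follow from \eqref{eq_obs}, so assume $n\ge1$. For $j=1,\dots,n$ set
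\[
\vartheta_j(\bx):=\frac\pi2\min\Big\{1,\max\Big\{0,\frac{r(\bx)}\ell-j+1\Big\}\Big\}.
\]
The shells $\{0<\vartheta_j<\pi/2\}$ are disjoint. Each $\vartheta_j$ equals $0$ on the support of $O$ and $\pi/2$ on $\{r\ge D\}$.

We deform the model with parameters $z\in\C^n$, $|z_j-1|\le2$. Enlarge the set of sites to $\Lambda\times\{0,1\}^n$, and identify $\Lambda$ with the layer $\Lambda\times\{0\}$. Let $R$ be the operator that acts on the layer index over the cell $\bx$ as
\[
R(\bx):=\bigotimes_{j=1}^n\begin{pmatrix}\cos(z_j\vartheta_j(\bx))&-\sin(z_j\vartheta_j(\bx))\\ \sin(z_j\vartheta_j(\bx))&\cos(z_j\vartheta_j(\bx))\end{pmatrix}.
\]
Take $R(h\otimes1)R^{-1}=:h\otimes1+\kappa$ as the hopping matrix. Keep the interaction on the layer $0$ only, and multiply the couplings in the $j$-th shell by $1-z_j$. Denote the resulting expectation by $\<\cdot\>^z$. At $z=0$ the layers decouple and we recover $\<\cdot\>_L$.

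Between adjacent cells at most one $\vartheta_j$ changes, by at most $\pi/(2\ell)$. Since $|z_j|\le3$, \eqref{eq_row} and the Schur test give
\[
\|\kappa\|\le2|t|\big(e^{3\pi/(2\ell)}-1\big)\le6\pi|t|/\ell\le1/\beta .
\]
The couplings have modulus at most $2c_*/\beta$. Hence Theorem \ref{thm_general} applies. The functions $\<O\>^z$, $\<O'\>^z$ and $\<OO'\>^z$ are analytic on the polydisc and bounded by $K_m$, $K_{m'}$ and $K_{m+m'}$, respectively. Here we used that $OO'$ is a monomial up to sign.

On the layer $0$, the covariance between $(a,\tau)$ and $(b,\tau')$ equals the undeformed one multiplied by
\[
\prod_{j=1}^n\cos\big(z_j(\vartheta_j(\bx_a)-\vartheta_j(\bx_b))\big).
\]
Suppose that $z_j=1$ for some $j$. Then this covariance vanishes between the regions $\{\vartheta_j=0\}$ and $\{\vartheta_j=\pi/2\}$, and there is no interaction outside these regions. The Grassmann integrals of Lemma \ref{lem_form} therefore factorize over the two regions. Consequently
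\[
f(z):=\<OO'\>^z-\<O\>^z\<O'\>^z
\]
vanishes on each hyperplane $z_j=1$. The Schwarz lemma in each variable gives $|f(0)|\le2^{-n}\sup|f|$, which proves \eqref{eq_cluster}.

The factorization also shows that, when $z_j=1$, $\<O\>^z$ does not depend on the couplings in $\{r\ge D\}$. Apply the same argument to the difference of the two functions $\<O\>^z$ formed with and without these couplings. This gives \eqref{eq_local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The limits exist by Lemma \ref{lem_limit} below. Part (ii) follows from \eqref{eq_cluster} by letting $L\to\infty$.

For (i), define $\mu>0$ by $e^\mu=1+1/(2\beta|t|)$. Let $L$ be so large that all coordinates of the points $\bx_j,\by_j$ lie in $[-L/4,L/4]$. Choose an $L$-periodic $1$-Lipschitz function $\chi:\R\to\R$ that equals the identity on this interval. With $\bv=(v_1,v_2)$, put
\[
\varphi(\rho,\bx,\sigma):=-\mu\hat s(\sigma)\sum_{i=1}^2\sgn(v_i)\chi(x_i),\qquad\mathcal G:=\exp\Big(\sum_{a\in\cA}\varphi(a)n_a\Big).
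\]
Then $\mathcal GO\mathcal G^{-1}=e^{-\mu|\bv|_1}O$ and $\mathcal GH(h,U)\mathcal G^{-1}=H(h+\kappa,U)$, where
\[
\kappa(a,b)=\big(e^{\varphi(a)-\varphi(b)}-1\big)h(a,b).
\]
If $h(a,b)\ne0$, then $|\varphi(a)-\varphi(b)|\le\mu$, and this difference vanishes when $\bx_a=\bx_b$. By \eqref{eq_row}, $\|\kappa\|\le2|t|(e^\mu-1)=1/\beta$. The invariance of the trace under conjugation and \eqref{eq_obs} now give
\[
|\<O\>_L|=e^{-\mu|\bv|_1}\left|\frac{\Tr(e^{-\beta H(h+\kappa,U)}O)}{\Tr e^{-\beta H(h+\kappa,U)}}\right|\le K_{2p}\,e^{-\mu|\bv|_1}.
\]
Letting $L\to\infty$ proves (i).
\end{proof}

\appendix
\section{Existence of the thermodynamic limit}\label{app_limit}

\begin{lemma}\label{lem_limit}
Under \eqref{eq_new}, $\<O\>_L$ converges as $L\to\infty$ for every monomial $O$.
\end{lemma}
\begin{proof}
The bound \eqref{eq_local} is uniform in $L$. It therefore suffices to prove that $\<O\>_{L,D}$ converges for each fixed $D$. Let $V_D$ be the interaction on the cells with $r<D$, and $V_D(s):=e^{sH_0}V_De^{-sH_0}$. With $\<\cdot\>^{\rm free}$ denoting the thermal state of $H_0$, the Dyson series reads
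\[
\frac{\Tr(e^{-\beta(H_0+V_D)}O)}{\Tr e^{-\beta H_0}}=\sum_{n\ge0}(-1)^n\!\!\int\limits_{\beta\ge s_1\ge\dots\ge s_n\ge0}\!\!\<V_D(s_1)\cdots V_D(s_n)O\>^{\rm free}\,ds .
\]
The norm $\|h\|$ is bounded uniformly in $L$. Hence so is $\|V_D(s)\|\le e^{4\beta\|h\|}\sum|U_x|$, where the sum runs over the sites of $V_D$.

By Wick's theorem, each integrand is a fixed polynomial in matrix elements $f(h)(a,b)$, with $f$ continuous and $a,b$ in a fixed finite set. For each $j$, $h^j(a,b)$ is independent of $L$ once $L$ is large. By polynomial approximation, $f(h)(a,b)$ converges as $L\to\infty$. Dominated convergence shows that the series converges as well. For $O=1$ its sum is at least $e^{-\beta\|V_D\|}$. Thus the quotient $\<O\>_{L,D}$ converges.
\end{proof}

\section{Optimality of the temperature dependence}\label{app_opt}

\begin{proposition}\label{prop_opt}
Consider the CuO model with any $t\ne0$.
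\begin{enumerate}[(i)]
\item Let $\epsilon_c^\sigma=\epsilon_o^\sigma=0$ and $U_c=U_o=U$. For all $L$ and $\beta$, the function $U\mapsto\Tr e^{-\beta H}$ has a complex zero with $|U|\le96/\beta$.
\item Let $\epsilon_c^\sigma=\epsilon_o^\sigma=-2|t|$, $U_c=U_o=0$ and $\beta|t|\ge1$. If
\[
\<\psi^*_{1\bx\ua}\psi^*_{1\bx\da}\psi_{1\mathbf 0\da}\psi_{1\mathbf 0\ua}\>_\infty=O(e^{-\mu|\bx|_1})\qquad(|\bx|_1\to\infty),
\]
then $\mu\le24/(\beta|t|)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Let $V:=\sum_xn_{x\ua}n_{x\da}$, $\cN:=\sum_an_a$ and $Z(U):=\Tr e^{-\beta(H_0+UV)}$. Suppose that $Z$ has no zero in $|U|<R$, and put $f:=\log(Z/Z(0))$ there. The Lie product formula and H\"older's inequality for traces give $\re f\le\beta R\|V\|=3L^2\beta R$. By Carath\'eodory's inequality,
\begin{equation}\label{eq_upper}
|f''(0)|\le12L^2\beta/R .
\end{equation}

On the other hand, $f''(0)=\beta^2(V;V)$. Here $(\cdot\,;\cdot)$ is the truncated Duhamel two-point function of $H_0$, a positive semidefinite form on the self-adjoint operators. For self-adjoint $T$, $(T;\cN)$ is the derivative of the free expectation of $T$ at $\nu=0$ when $\beta H_0$ is replaced by $\beta H_0-\nu\cN$. In these free states $\<V\>=\sum_x\<n_{x\ua}\>\<n_{x\da}\>$. At $\nu=0$ every $\<n_a\>$ equals $1/2$, because the lattice is bipartite. Hence $(V;\cN)=\frac12(\cN;\cN)$.

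The two sublattices carry $4L^2$ and $2L^2$ modes, so $\dim\ker h\ge2L^2$. It follows that
\[
(\cN;\cN)=\operatorname{tr}\big(4\cosh^2(\beta h/2)\big)^{-1}\ge L^2/2 .
\]
By the Cauchy--Schwarz inequality, $(V;V)\ge\frac14(\cN;\cN)\ge L^2/8$. Comparison with \eqref{eq_upper} gives $R\le96/\beta$.

(ii) By Wick's theorem, the correlation function is the square of $\<\psi^*_{1\bx\ua}\psi_{1\mathbf 0\ua}\>_\infty$. Diagonalizing the $3\times3$ Bloch matrix shows that the latter numbers are the Fourier coefficients of
\[
\Psi(k_1,k_2):=\frac12\sum_\pm\frac1{1+e^{\beta(-2|t|\pm\sqrt E)}},\qquad E:=2t^2(2+\cos k_1+\cos k_2).
\]
The assumed decay implies that $\Psi(\cdot,\pi/2)$ extends analytically to the strip $|\im k_1|<\mu/2$. But $\Psi$ is a meromorphic function of $E$ with a pole at $E=(2|t|+i\pi/\beta)^2$. For $k_2=\pi/2$ this value is attained when
\[
\cos k_1=\frac{2\pi i}{\beta|t|}-\frac{\pi^2}{2\beta^2t^2}.
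\]
Such a point satisfies $|\im k_1|\le\sinh|\im k_1|\le|\cos k_1|\le12/(\beta|t|)$. Therefore $\mu/2\le12/(\beta|t|)$.
\end{proof}

\section*{Notation}
\begin{tabular}{l|l|l}
Notation & Description & Reference\\ \hline
$\Lambda$, $\cA$, $h$ & sites, modes, hopping matrix & Subsection \ref{subsec_model}\\
$\kappa$ & non-self-adjoint perturbation of $h$ & Theorem \ref{thm_general}\\
$\delta$, $\T$, $I$ & time step, times, $\cA\times\T$ & Section \ref{sec_form}\\
$C$, $C_\kappa$, $J$ & covariances, signed time reflection & Section \ref{sec_form}\\
$w_x$, $\Pi_{x,\Theta}$ & interaction at $x$ and its monomials & Section \ref{sec_form}\\
$\eps$, $K$ & small and generic absolute constants & Section \ref{sec_prel}\\
$W$, $\Phi_\Theta$ & Sobolev weight, difference operator & Section \ref{sec_prel}\\
$\cD_x$, $\cD$ & quadratic perturbations & Definition \ref{def_D}\\
$\cK$ & convex hull of Gaussian integrals & Definition \ref{def_K}
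\end{tabular}

\begin{thebibliography}{99}
\bibitem{AMR} S. Afchain, J. Magnen and V. Rivasseau, Renormalization of the 2-point function of the Hubbard model at half-filling, arXiv:cond-mat/0409231.
\bibitem{AO} N. Anari and S. Oveis Gharan, The Kadison--Singer problem for strongly Rayleigh measures and applications to asymmetric TSP, arXiv:1412.1143.
\bibitem{A} T. Asano, Theorems on the partition functions of the Heisenberg ferromagnets, J. Phys. Soc. Japan 29 (1970).
\bibitem{BMT} A. Bakshi, A. Moitra and X. Tan, Algorithmic aspects of the Fermi--Hubbard model, arXiv:2604.08408.
\bibitem{B} A. Barvinok, Stability and complexity of mixed discriminants, arXiv:1806.05105.
\bibitem{BGM} G. Benfatto, A. Giuliani and V. Mastropietro, Fermi liquid behavior in the 2D Hubbard model at low temperatures, arXiv:cond-mat/0507686.
\bibitem{BP} J.-B. Bru and W. de Siqueira Pedra, Universal bounds for large determinants from non-commutative H\"older inequalities in fermionic constructive quantum field theory, Math. Models Methods Appl. Sci. 27 (2017).
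\bibitem{Ch} H. Chen, C. Rouz\'e, J. Chen, J. Jiang, S. O. Scalet, Y. Zhan, G. K.-L. Chan, L. Ying and Y. Tong, Convergence of the cumulant expansion and polynomial-time algorithm for weakly interacting fermions, arXiv:2512.12010.
\bibitem{CD} J. F. Corney and P. D. Drummond, Gaussian quantum Monte Carlo methods for fermions and bosons, Phys. Rev. Lett. 93 (2004).
\bibitem{DS} W. De Roeck and M. Salmhofer, Persistence of exponential decay and spectral gaps for interacting fermions, arXiv:1712.00977.
\bibitem{E} V. J. Emery, Theory of high-$T_c$ superconductivity in oxides, Phys. Rev. Lett. 58 (1987).
\bibitem{HZL} Z. Han, Y. Zhao and Z.-W. Liu, Weakly interacting fermionic Gibbs states are Gaussian mixtures and classically simulable, arXiv:2609.35159.
\bibitem{K1} Y. Kashima, Exponential decay of correlation functions in many-electron systems, arXiv:1002.0772.
\bibitem{K2} Y. Kashima, Exponential decay of equal-time four-point correlation functions in the Hubbard model on the copper-oxide lattice, arXiv:1204.6470.
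\bibitem{K3} Y. Kashima, Renormalization group analysis of multi-band many-electron systems at half-filling, arXiv:1405.0655.
\bibitem{KT} T. Koma and H. Tasaki, Decay of superconducting and magnetic correlations in one- and two-dimensional Hubbard models, arXiv:cond-mat/9709068.
\bibitem{MSS} A. W. Marcus, D. A. Spielman and N. Srivastava, Interlacing families II: Mixed characteristic polynomials and the Kadison--Singer problem, Ann. of Math. 182 (2015).
\bibitem{OS} K. Osterwalder and R. Schrader, Axioms for Euclidean Green's functions, Commun. Math. Phys. 31 (1973).
\bibitem{PS} W. Pedra and M. Salmhofer, Determinant bounds and the Matsubara UV problem of many-fermion systems, arXiv:0707.2810.
\bibitem{PL} O. Penrose and J. L. Lebowitz, On the exponential decay of correlation functions, Commun. Math. Phys. 39 (1974).
\bibitem{RMZT} C. Rayudu, T. Misawa, A. Zhao and J. Takahashi, Lee--Yang theorem for fermions, arXiv:2609.23942.
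\bibitem{R} D. Ruelle, Extension of the Lee--Yang circle theorem, Phys. Rev. Lett. 26 (1971).
\bibitem{TCSKP} I. S. Tupitsyn, B. Currie, B. V. Svistunov, E. Kozik and N. V. Prokof'ev, Numerically exact study of flat-band superconductivity, arXiv:2604.05997.
\bibitem{U} D. Ueltschi, Analyticity in Hubbard models, J. Stat. Phys. 95 (1999).
\end{thebibliography}

\end{document}
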